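\documentclass[10pt]{amsproc}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\Ch}{\operatorname{CC}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\li}{\mathrm{lim}}

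\begin{document}

\title{Mirror symmetry of vanishing cycles\\ for dual cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the orbifold Hodge numbers of the vanishing cycles of the two
Landau-Ginzburg models given by a pair of dual cones and prove the refined
mirror conjecture of Gross, Katzarkov and Ruddat for all cones in all
dimensions. We show that their conjecture for arbitrary resolutions fails for
the usual Hodge filtration and holds for all projective resolutions after
passing to a limit mixed Hodge structure. As an application, we obtain the
mirror duality of Hodge numbers for toric complete intersections of any
Kodaira dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Mirror symmetry rotates the Hodge diamond of a Calabi-Yau variety. For
complete intersections in toric varieties this is a theorem of Batyrev and
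Borisov \cite{BB}, whose proof was later simplified by Borisov and Mavlyutov
\cite{BM}. The two varieties there come from a pair of dual Gorenstein cones.

In \cite{GKR}, Gross, Katzarkov and Ruddat propose that the Gorenstein
condition can be dropped. Let $\sigma,\check\sigma$ be any dual cones of
dimension $n$, subdivided by fans $\Sigma,\check\Sigma$. The rays of either fan
give monomials on the toric variety of the other. General linear combinations
of these define two Landau-Ginzburg models
\[
w:X=X_\Sigma\to\CC,\qquad \check w:\check X=X_{\check\Sigma}\to\CC .
\]
The Hodge numbers of such a model are those of its sheaf of vanishing cycles,
and the expected duality is
\begin{equation}\label{duality}
h^{p,q}(X,w)=h^{n-p,q}(\check X,\check w).
\end{equation}
It is conjectured in two forms. In (\cite{GKR}, Conj.~0.2), $X$ and $\check X$
are arbitrary toric resolutions and one sums over the critical values in
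suitable discs. In the refined form (\cite{GKR}, Conj.~8.1), $X$ and
$\check X$ are the terminal orbifolds given by the convex hulls of the non-zero
lattice points of the cones. Here one has to find an orbifold version of the
vanishing cycles, and the critical value $0$ alone is expected to suffice. The
main theorem of \cite{GKR} is the case where the critical locus of $\check w$
is an ample hypersurface in a smooth toric variety and $X$ is a crepant
resolution which dominates the blow-up of the torus fixed point.

More recently, Harder and Lee \cite{HL} have proved a duality of irregular
Hodge numbers for the dual fans of Clarke \cite{Cl}; see \cite{Wa} for
non-simplicial fans. They assume a convexity condition which says that $-K_X$
and $-K_{\check X}$ are nef. Their invariants see all critical values, and
their theorem fails without this condition. For hypersurfaces of general type
they obtain a duality after changing the potential. The refined conjecture
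lies on the opposite side, since there $K_X$ and $K_{\check X}$ are nef.

We prove the refined conjecture and a corrected form of the other one.

\begin{theorem}\label{intro}
Let $\Sigma,\check\Sigma$ be simplicial subdivisions of dual cones of
dimension $n$.
\begin{enumerate}
\item[a)] If $K_X$ and $K_{\check X}$ are nef, then (\ref{duality}) holds for
the orbifold Hodge numbers of the vanishing cycles at the critical value $0$.
This includes all pairs in (\cite{GKR}, Conj.~8.1).
\item[b)] For every $n\ge 3$ there are smooth projective subdivisions such
that (\ref{duality}) fails for all choices of discs, if each critical value
contributes its usual mixed Hodge structure.
\item[c)] For all projective subdivisions, (\ref{duality}) holds for the limit
mixed Hodge structure of the critical values in the unit disc, the limit being
taken along a toric degeneration of the potential.
\end{enumerate}
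\end{theorem}

Parts a) and c) follow from one formula. To a subdivided cone $C$ one attaches
a polynomial $\ell_C$ with rational exponents, its weighted local
$h^*$-polynomial. We show that
\[
\sum_{p,q}h^{p,q}(X,w)\,u^pv^q
=\sum_{\theta\le\sigma}\ell_\theta(uv)\;v^{\dim\theta^*}\ell_{\theta^*}(u/v),
\]
where $\theta^*$ is the face of $\check\sigma$ dual to $\theta$. For Gorenstein
cones, this is the shape of the formula for the stringy $E$-function in
\cite{BM}. The first factor comes from the decomposition theorem for the
twisted sectors of $X$. The second is the spectrum of $w$ with coefficients in
an intersection complex, which we compute from a Koszul resolution of
logarithmic forms. Mirror symmetry interchanges the two factors. In
particular, fractional ages on one side turn into eigenvalues of the monodromy
on the other.

Section~1 contains the definitions (1.1), the result at the critical value
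zero (1.2), the result for projective subdivisions (1.3) and the application
to complete intersections (1.4). In Section~2, we compute vanishing cycles on
an affine toric variety, beginning with homogeneous functions (2.2) and then
summing over the Newton boundary (2.3). Section~3 treats the degeneration of
the potential. In Section~4, we add the twisted sectors (4.1) and prove the
theorems (4.2). The combinatorial identities are collected in the appendix.

\section{Definitions and main results}

\subsection{The Landau-Ginzburg models of dual cones}\label{sec_models}
We work over $\CC$ and fix dual lattices $M,N$ of rank $n$. All cones are
rational, polyhedral and strictly convex. For a cone $C$ we write
\begin{itemize}
\item $|C|$ for its dimension and $C^\circ$ for its relative interior,
\item $F\le C$ if $F$ is a face and $[F,C]$ for the poset of faces containing
$F$,
\item $V_C=\Spec\CC[C\cap N]$ if $C\subset N_\RR$, a toric variety of
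dimension $|C|$,
\item $j_F:O_F\hookrightarrow V_C$ for the torus orbit with closure $V_F$, and
$o$ for the fixed point.
\end{itemize}
Let $\sigma\subset M_\RR$ and $\check\sigma\subset N_\RR$ be dual cones of
dimension $n$, and set $\theta^*=\check\sigma\cap\theta^\perp$ for
$\theta\le\sigma$. Let $\Sigma,\check\Sigma$ be simplicial fans with supports
$\sigma,\check\sigma$. There is a proper birational map
\[
\pi:X=X_\Sigma\to V_{\check\sigma}.
\]
We denote the primitive generator of a ray $\rho$ of either fan by $m_\rho$.
On both $\sigma$ and $\check\sigma$, let $\nu$ be the function which is linear
on the cones of the fan and satisfies $\nu(m_\rho)=1$.

\begin{definition}
The fan $\Sigma$ is called
\begin{enumerate}
\item[a)] \emph{nef} if $\nu$ is concave on $\sigma$, equivalently, if $K_X$
is $\pi$-nef,
\item[b)] \emph{minimal} if it consists of the cones over a triangulation of
the bounded faces of $\operatorname{conv}(\sigma\cap M\setminus\{0\})$ whose
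vertices are all the lattice points of these faces,
\item[c)] \emph{projective} if its maximal cones are the domains of linearity
of a convex function on $\sigma$.
\end{enumerate}
\end{definition}

Every cone has a minimal subdivision, and these are the fans of (\cite{GKR},
\S8). A minimal fan is nef because $\{\nu\ge1\}$ is the convex hull in b).

The potential is the function
\[
w=\sum_{\rho\text{ ray of }\check\Sigma}c_\rho z^{m_\rho},\qquad
c_\rho\in\CC^*,
\]
on $V_{\check\sigma}$, or its pullback to $X$. For a set $I$ of rays, let
$w_I$ be the sum of the corresponding terms. The restriction of $w$ to $O_F$
is $w_I$ where $I$ is the set of rays in $F$. We take the coefficients in a
dense Zariski open set on which the following holds.
\begin{itemize}
\item[(G1)] For each $I\neq\emptyset$, zero is not a critical value of $w_I$
on the torus.
\item[(G2)] For each $F\le\check\sigma$, the function $w|_{O_F}$ has finitely
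many critical points.
\end{itemize}
Such a set exists. For (G1) this is Bertini's theorem. For (G2), the pairs
$(c,z)\in\CC^I\times O_F$ with $\sum_{\rho\in I}c_\rho z^{m_\rho}m_\rho=0$
form a vector bundle over $O_F$ of total dimension $\#I$, so the general fibre
over $\CC^I$ is finite.

If $X$ is smooth, then (G2) shows that the critical locus of $w$ lies in
finitely many fibres of $\pi$. It is therefore compact, as required in
(\cite{GKR}, Conj.~0.2). The model $(\check X,\check w)$ is defined by
interchanging the two fans.

\subsection{Orbifold vanishing cycles at the critical value zero}
All complexes are complexes of mixed Hodge modules \cite{Sa}. For a function
$f$, let $\psi_f$ and $\phi_f$ be the nearby and vanishing cycle functors and
set $\Phi_f=\phi_f[-1]$. There is a distinguished triangle
\[
\Phi_fK\to K|_{f=0}\to\psi_fK\to .
\]
The functors $\Phi_f$ and $\psi_f[-1]$ preserve perverse sheaves and commute
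with proper direct images. They carry an automorphism $\mu$ of finite order,
the semisimple part of the pullback by the geometric monodromy. To fix the
orientation, on the fibre $\{y^k=1\}$ of $f=y^k$ it is the pullback by
$y\mapsto e^{2\pi i/k}y$.

Let $H^\bullet$ be a graded mixed Hodge structure with an automorphism $\mu$
of finite order. For $\alpha\in[0,1)$, let $H^i_\alpha$ be the eigenspace of
$\mu$ for $e^{-2\pi\sqrt{-1}\alpha}$. The \emph{spectrum} is
\[
\Sp H^\bullet=\sum_{i,r,\alpha}(-1)^i\dim\Gr_F^rH^i_\alpha\cdot x^{r+\alpha}.
\]
It is additive in long exact sequences. The spectrum of a complex on a point
is that of its cohomology.

For $\tau\in\Sigma$, let $X(\tau)\subset X$ be the orbit closure of
codimension $|\tau|$ and set
\[
\Bx(\tau)=M\cap\Big\{\sum_{\rho\le\tau}a_\rho m_\rho\ \Big|\ 0<a_\rho<1\Big\},
\qquad \Bx(0)=\{0\}.
\]
The sectors of the orbifold $X$ are indexed by the pairs $(\tau,b)$ with
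$b\in\Bx(\tau)$. Such a sector has coarse space $X(\tau)$ and age $\nu(b)$,
see \cite{BCS}. We put
\[
K_\tau=R\pi_*\QQ_{X(\tau)},\qquad
H^i(\tau)=H^i(w^{-1}(0),\Phi_w\QQ_{X(\tau)})=H^i(\Phi_wK_\tau).
\]

\begin{definition}\label{def_orb}
For $p,q\in\QQ$, the \emph{orbifold Hodge number} of $(X,w)$ is
\[
h^{p,q}_\orb(X,w)=\sum\dim\Gr_F^rH^i(\tau)_\alpha ,
\]
summed over all $\tau\in\Sigma$, $b\in\Bx(\tau)$ and $i,r,\alpha$ with
$p=r+\alpha+\nu(b)$ and $p+q=i+2\nu(b)$.
\end{definition}

\begin{remark}
Finding this definition is part of (\cite{GKR}, Conj.~8.1). The suggestion
made there is to use the orbifold cohomology of the strata of $w^{-1}(0)$ in
the weight spectral sequence. In general $w^{-1}(0)$ is not a reduced normal
crossing divisor, so we take vanishing cycles on the sectors instead. Suppose
that it is such a divisor in the orbifold charts and that the local groups fix
the equations of its branches. Then the strata of the sectors are the sectors
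of the strata, with the same ages, and the two prescriptions agree.
\end{remark}

Let $C$ be a face of $\sigma$ or $\check\sigma$, or a cone of one of the two
fans. Summing over lattice points, we define
\[
h_C(x)=(1-x)^{|C|}\sum_{m\in C}x^{\nu(m)},\qquad
h^\circ_C(x)=(1-x)^{|C|}\sum_{m\in C^\circ}x^{\nu(m)},
\]
\begin{equation}\label{def_ell}
\ell_C(x)=\sum_{F\le C}(-1)^{|C|-|F|}\,h_F(x)\,g([F,C]^*;x).
\end{equation}
Here $g$ is Stanley's polynomial, recalled in the appendix, and the star on a
poset denotes the opposite order. These are polynomials in a root of $x$. For
a Gorenstein cone with $\nu$ linear, $\ell_C$ is the polynomial $\tilde S$ of
\cite{BM}. Versions with weights were introduced by Stapledon \cite{Stap}. We
set
\[
E(\Sigma,\check\Sigma;u,v)
=\sum_{\theta\le\sigma}\ell_\theta(uv)\;v^{|\theta^*|}\,\ell_{\theta^*}(u/v).
\]
We prove the following in Section~\ref{sec_proofs}.

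\begin{theorem}\label{thm_zero}
\begin{enumerate}
\item[a)] If $\check\Sigma$ is nef and $\Sigma$ is arbitrary, then
\[
\sum_{p,q}h^{p,q}_\orb(X,w)\,u^pv^q=E(\Sigma,\check\Sigma;u,v).
\]
\item[b)] If both fans are nef, in particular if both are minimal, then
\[
h^{p,q}_\orb(X,w)=h^{n-p,q}_\orb(\check X,\check w)
\qquad\text{for all }p,q\in\QQ.
\]
\end{enumerate}
\end{theorem}

If both fans are nef and smooth, there are no twisted sectors and all
exponents in $E$ are integers. By a), only $\alpha=0$ occurs, so that
$h^{p,q}_\orb(X,w)=\dim\Gr_F^pH^{p+q-1}(\phi_w\CC)$ is the Hodge number used
in \cite{GKR}. In this case b) is (\cite{GKR}, Conj.~0.2) as stated, with
small discs.

\begin{example}
\begin{enumerate}
\item[a)] Let $n=2$. The minimal fans are the minimal resolutions of two dual
cyclic quotient singularities, with $r$ and $s$ exceptional curves, say. We
have $\ell_\sigma=rx$, $\ell_{\check\sigma}=sx$ and $\ell_\rho=0$ for a ray.
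On both sides, the only Hodge number is $h^{1,1}=r+s$.
\item[b)] Let $M=\ZZ^3+\ZZ(\frac12,\frac12,\frac12)$, let $\sigma$ be the
positive orthant and take minimal fans. Then $X=\CC^3/\pm1$, and $\check X$ is
a crepant resolution of $\CC^3/(\ZZ/2)^2$. One finds $E=(uv)^{3/2}$. On $X$,
this class is the twisted sector at the origin. On the manifold $\check X$, it
is a vanishing cycle with monodromy $-1$. So the term $\alpha$ in
Def.~\ref{def_orb} cannot be left out.
\end{enumerate}
\end{example}

\subsection{Projective subdivisions and limit Hodge numbers}\label{sec_limdef}
If a fan is not nef, other critical values have to be taken into account. It
does not suffice to add up their Hodge numbers.

\begin{example}\label{counter}
Let $n\ge3$ and let $\sigma,\check\sigma$ be standard cones. Let $X$ be the
blow-up of $\CC^n$ at the origin and $\check X=\CC^n$. For $n=3$, this pair
appears in (\cite{GKR}, Rem.~0.3).

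The potential $w$ is the pullback of a linear function. Its only critical
value is $0$, and its zero fibre consists of two smooth divisors meeting
transversely in $\PP^{n-2}$. Hence $h^{p,p}(X,w)=1$ for $1\le p\le n-1$, for
any disc around $0$.

On the other side, $\check w=\sum_ic_iy_i+c_0y_1\cdots y_n$. Its critical
points are the $n-1$ solutions of $c_iy_i=-c_0y_1\cdots y_n$ in the torus, and
they are non-degenerate. Their vanishing cohomology groups are isomorphic as
mixed Hodge structures. For any disc, the sum over its critical values thus
has at most one non-zero Hodge number, and (\ref{duality}) fails.
\end{example}

We correct this by letting the critical values collide. Assume that
$\check\Sigma$ is projective. Choose a convex function $\eta$ on
$\check\sigma$ whose domains of linearity are the maximal cones and which is
integral at lattice points. For $F\le\check\sigma$, set
\[
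\hat F=\{(m,k)\in F\times\RR\mid k\ge\eta(m)\},\qquad
Y_F=\Spec\CC[\hat F\cap(N\oplus\ZZ)].
\]
On $Y=Y_{\check\sigma}$ we have the regular functions
\[
t=z^{(0,1)},\qquad W=\sum_\rho c_\rho z^{(m_\rho,\eta(m_\rho))}.
\]
The locus $t\neq0$ is $V_{\check\sigma}\times\CC^*$, and on the fibre over $t$
the function $W$ is the potential
\[
w_t=\sum_\rho c_\rho t^{\eta(m_\rho)}z^{m_\rho}.
\]
This family of potentials is also used in \cite{HL}. The faces of
$\hat{\check\sigma}$ which do not contain $(0,1)$ are the graphs of $\eta$
over the cones $\kappa\in\check\Sigma$. The central fibre $Y^0=\{t=0\}$ is
therefore the union of the $V_\kappa$, and
$W|_{V_\kappa}=\sum_{\rho\le\kappa}c_\rho z^{m_\rho}$.

\begin{definition}
For a complex $K$ on $V_{\check\sigma}$, set
$K^\li=\psi_t(K\boxtimes\QQ_{\CC^*})$, a complex on $Y^0$. Let
\[
H^i_\li(\tau)=H^i(\Phi_WK_\tau^\li),
\]
with $\mu$ given by the monodromy of $W$. The \emph{limit Hodge numbers}
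$h^{p,q}_\li(X,w)$ are defined as in Def.~\ref{def_orb} with $H^i_\li(\tau)$
in place of $H^i(\tau)$.
\end{definition}

Part a) of the next theorem says that, for smooth $X$, the limit has the Betti
numbers which \cite{GKR} assigns to the preimage of the unit disc under $w_t$.
The proof is completed in Section~\ref{sec_proofs}.

\begin{theorem}\label{thm_lim}
Let $\check\Sigma$ be projective and $\Sigma$ arbitrary.
\begin{enumerate}
\item[a)] For $0<|t|\ll1$, each $\tau\in\Sigma$ and each $i$,
\[
\dim H^i_\li(\tau)=\sum_{|\lambda|<1}
\dim H^i(w_t^{-1}(\lambda),\Phi_{w_t-\lambda}\QQ_{X(\tau)}).
\]
\item[b)] We have
$\sum_{p,q}h^{p,q}_\li(X,w)\,u^pv^q=E(\Sigma,\check\Sigma;u,v)$.
\item[c)] If $\Sigma$ is projective as well, then
$h^{p,q}_\li(X,w)=h^{n-p,q}_\li(\check X,\check w)$ for all $p,q\in\QQ$.
\end{enumerate}
\end{theorem}

By b), the limit Hodge numbers do not depend on $\eta$, and they agree with
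$h^{p,q}_\orb(X,w)$ if $\check\Sigma$ is also nef. In Example~\ref{counter},
the $n-1$ critical points of $\check w$ merge to give classes of the types
$(n-p,p)$ for $1\le p\le n-1$.

\subsection{Complete intersections}
Let $P$ be a smooth projective toric variety of dimension $d+k$. Let
$L_1,\dots,L_k$ be nef toric divisors with big sum and with polytopes
$\Delta_1,\dots,\Delta_k$. Let $S\subset P$ be the intersection of general
members of the linear systems $|L_i|$. We take for $\sigma$ the cone over the
Cayley polytope $\operatorname{conv}\bigcup_i\Delta_i\times\{e_i\}$, for
$\Sigma$ any minimal subdivision, and for $\check\Sigma$ the fan of the total
space of $\bigoplus_i\shO_P(-L_i)$. Then $n=d+2k$.

\begin{corollary}\label{cor_ci}
For all $p,q$ we have $h^{p,q}(S)=h_\li^{d-p+k,\,q+k}(X,w)$. If
$K_P+\sum_iL_i$ is nef, then also
\[
h^{p,q}(S)=h_\orb^{d-p+k,\,q+k}(X,w).
\]
\end{corollary}

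Note that $\Sigma$ need not be unimodular.

\section{Vanishing cycles on an affine toric variety}

\subsection{Complexes which are constant on orbits}\label{sec_orbits}
Let $C\subset N_\RR$ be a cone. We denote by $I_C$ the intersection complex of
$V_C$, shifted such that it restricts to $\QQ$ on $O_C$. Thus $I_C[|C|]$ is
perverse. In the Grothendieck group of mixed Hodge modules, $\LL$ denotes the
Tate twist $(-1)$.

\begin{lemma}\label{classes}
In the Grothendieck group of $V_C$ we have
\[
[Rj_{C*}\QQ]=\sum_{F\le C}(1-\LL)^{|C|-|F|}[j_{F!}\QQ],\qquad
[I_C]=\sum_{F\le C}g([F,C]^*;\LL)\,[j_{F!}\QQ].
\]
\end{lemma}

\begin{proof}
The orbit $O_F$ has a neighbourhood $O_F\times V'$, where $V'$ is an affine
toric variety of dimension $|C|-|F|$ with a fixed point. Both complexes are
pulled back from $V'$, so their restrictions to $O_F$ are constant. A
one-parameter subgroup contracts $V'$ to the fixed point. The stalk of the
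first complex is therefore the cohomology of the open torus of $V'$. The stalk
of the second is a sum of terms $\QQ(-l)[-2l]$ whose multiplicities are the
coefficients of $g([F,C]^*;x)$, see \cite{DL1}, \cite{Fi} and, for the Hodge
structure, \cite{Sa2}.
\end{proof}

\begin{lemma}\label{transfer}
Let $C$ be a face of $\check\sigma$ or a cone of $\check\Sigma$. Let $s$ be an
additive map from the Grothendieck group of $V_C$ to $\ZZ[x^\QQ]$ with
$s(\LL K)=x\,s(K)$. Assume that $s(Rj_{F*}\QQ)=(-1)^{|F|}h^\circ_F$ for all
$F\le C$. Then
\[
s(j_{C!}\QQ)=(-1)^{|C|}h_C\qquad\text{and}\qquad s(I_C)=(-1)^{|C|}\ell_C .
\]
\end{lemma}

\begin{proof}
Applying (\ref{ie_all}) to the fan of faces of $C$ gives
\[
(-1)^{|C|}h_C^\circ=\sum_{F\le C}(1-x)^{|C|-|F|}(-1)^{|F|}h_F .
\]
Comparing with the first formula in Lemma~\ref{classes}, we get the first
assertion by induction on $|C|$. The second follows from the second formula
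and (\ref{def_ell}).
\end{proof}

We will also use the following standard fact. Let a torus act linearly on
$\CC^r$, with finitely many orbits on a closed subvariety. The orbits form a
Whitney stratification, since the Whitney conditions hold generically and are
invariant. If $K$ is constructible for this stratification, its microsupport
lies in the union of the conormal bundles of the orbits. Hence
$\Phi_{f-\lambda}K$ is supported at the \emph{stratified critical points} of
$f$, i.e., the critical points of its restrictions to the orbits
(\cite{KS}, Ch.~VIII). A fixed point always counts as such a point.

\subsection{A Koszul computation for homogeneous functions}
In this subsection and in Prop.~\ref{faces}, $N$ is any lattice of rank
$e\ge1$, $M$ is its dual and $T=\Spec\CC[N]$. For a Laurent polynomial $f$ and
a polytope $\gamma$, let $f_\gamma$ be the sum of the terms of $f$ with
exponent in $\gamma$.

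Let $\gamma$ be a lattice polytope whose affine span does not contain $0$.
Choose $\xi\in M_\QQ$ with $\xi|_\gamma=1$ and set
\[
P_\gamma(x)=\sum_{m\in\RR_{\ge0}\gamma\,\cap N}x^{\xi(m)} .
\]
Let $f$ have Newton polytope $\gamma$. Translation by $\exp(2\pi i\xi)\in T$
preserves $f$, and we let $\mu$ be the pullback by this translation on the
cohomology of the level sets. It does not depend on $\xi$, because two choices
differ by an element of a subtorus which preserves $f$.

\begin{proposition}\label{koszul}
Assume that, for every face $\gamma'$ of $\gamma$ including $\gamma$, zero is
not a critical value of $f_{\gamma'}$ on $T$. Then
\[
\Sp H_c^\bullet(\{f=1\})-\Sp H_c^\bullet(\{f=0\})=(-1)^{e-1}(1-x)^eP_\gamma(x).
\]
\end{proposition}

This is a count in the manner of Danilov and Khovanski\u\i\ \cite{DK}. We
derive it from the Koszul resolution of logarithmic forms in (\cite{Ru},
\S3.4), twisted by the eigensheaves of a cyclic cover.

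\begin{proof}
Splitting off a factor $\CC^*$ on which $f$ does not depend divides both sides
by $x-1$. So we may assume $\dim\gamma=e-1$.

\underline{Step 1:} The cyclic cover.
Write $\xi(N)=\frac1k\ZZ$, choose $m_0\in N$ with $\xi(m_0)=\frac1k$ and set
$y=z^{m_0}$, $N_0=N\cap\ker\xi$ and $T_0=\Spec\CC[N_0]$. Then $f=y^kf_0$,
where $f_0\in\CC[N_0]$ has Newton polytope $\Delta=\gamma-km_0$. The
translation multiplies $y$ by $e^{2\pi i/k}$ and fixes $T_0$.

Let $\bar T_0$ be a smooth projective toric compactification whose fan refines
the normal fan of $\Delta$. Let $D$ be its boundary and $A$ the nef toric
divisor with polytope $\Delta$. We have $\operatorname{div}f_0=Z-A$, where $Z$
is the closure of $Z^\circ=\{f_0=0\}\subset T_0$. By the hypothesis, $Z$ is
smooth and $D+Z$ is a reduced normal crossing divisor. Set
$\Omega^p=\Omega^p_{\bar T_0}(\log(D+Z))$.

The variety $\{f=1\}$ is a cyclic \'etale cover of $T_0\setminus Z^\circ$. The
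normalization of $\bar T_0$ in this cover has quotient singularities, and its
logarithmic forms are the pullbacks of the $\Omega^p$. The graded pieces of
the Hodge filtration on $H_c^\bullet$ are the cohomology groups of these
sheaves tensored with the ideal of the boundary (\cite{St1}, \S1; \cite{EV},
\S3). For $\alpha=a/k\in[0,1)$ we thus have
\[
\Gr_F^pH_c^{p+q}(\{f=1\})_\alpha=H^q(\bar T_0,\Omega^p\otimes\shL_\alpha).
\]
Here $\shL_\alpha$ is the sheaf of rational functions $\varphi$ for which
$\varphi y^{-a}$ is regular on the cover and vanishes along its boundary. Since
$y^{-k}=f_0$, this means that $\operatorname{div}\varphi+\alpha(Z-A)$ is
effective and positive along each component of $D+Z$. For $\alpha>0$ we get
$\shL_\alpha=\shO(-D-\lfloor\alpha A\rfloor)$.

We have $\{f=0\}=Z^\circ\times\CC^*$, and $\mu$ is trivial on its cohomology.
The part of the left hand side with $\alpha=0$ is therefore
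\[
\Sp H_c^\bullet(T_0\setminus Z^\circ)-(x-1)\Sp H_c^\bullet(Z^\circ)
=\Sp H_c^\bullet(T_0)-x\Sp H_c^\bullet(Z^\circ).
\]
This equals $\sum_p(-x)^p\chi(\Omega^p(-D))$ by the residue sequence
\[
0\to\Omega^p_{\bar T_0}(\log D)(-D)\to\Omega^p(-D)\to
\Omega_Z^{p-1}(\log D|_Z)(-D|_Z)\to0 .
\]
Altogether, the left hand side of the assertion is
\begin{equation}\label{chisum}
\sum_{\alpha\in\frac1k\ZZ\cap[0,1)}x^\alpha\sum_{p\ge0}(-x)^p\,
\chi\big(\Omega^p(-D-\lfloor\alpha A\rfloor)\big).
\end{equation}

\underline{Step 2:} The resolution.
The bundle $\Omega^1$ has rank $e-1$ and determinant $\shO(Z)$. It is
generated by the $e-1$ invariant forms and $df_0/f_0$. We obtain an exact
sequence of vector bundles $0\to\shO(-Z)\to\shO^e\to\Omega^1\to0$ and, for
each $p$, the Koszul resolution
\[
0\to\shO(-pZ)\to\dots\to\shO(-Z)\otimes\textstyle\bigwedge^{p-1}\CC^e\to
\shO\otimes\bigwedge^p\CC^e\to\Omega^p\to0 .
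\]
As $Z\sim A$, this gives
$\sum_p(-x)^p[\Omega^p]=(1-x)^e\sum_{l\ge0}x^l[\shO(-lA)]$ in
$K_0(\bar T_0)[[x]]$. The divisor $-D$ is canonical, so Serre duality turns
(\ref{chisum}) into
\[
(-1)^{e-1}(1-x)^e\sum_{\beta\in\frac1k\ZZ_{\ge0}}x^\beta\,
\chi(\shO(\lfloor\beta A\rfloor)).
\]
The round-down of a nef toric $\QQ$-divisor has no higher cohomology
(\cite{CLS}, Thm.~9.3.5). Hence
$\chi(\shO(\lfloor\beta A\rfloor))=\#(\beta\Delta\cap N_0)
=\#(\beta\gamma\cap N)$, and the last sum is $P_\gamma$.
\end{proof}

\subsection{Summation over the Newton boundary}
Let $C\subset N_\RR$ be a cone of dimension $e$, and let
$0\neq f\in\CC[C\cap N]$ have no constant term. Its Newton polyhedron is
$\Gamma=\operatorname{conv}(\operatorname{supp}f)+C$. We call $f$
\emph{non-degenerate} if, for each compact face $\gamma$ of $\Gamma$, zero is
not a critical value of $f_\gamma$ on $T$.

For the constant sheaf and $C\setminus\Gamma$ bounded, the reduction to
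compact faces in the next proof is due to Danilov \cite{Da} and Steenbrink
\cite{St2}. We need it for $Rj_{C*}\QQ$ and without boundedness.

\begin{proposition}\label{faces}
If $f$ is non-degenerate, then
\[
\Sp(\psi_fRj_{C*}\QQ)_o=(1-x)^e\sum_{\gamma}(-1)^{\dim\gamma}P_\gamma(x),
\]
where $\gamma$ runs over the non-empty compact faces of $\Gamma$.
\end{proposition}

\begin{proof}
We use the formula of Denef and Loeser \cite{DL2} in the relative form of
(\cite{GLM}, Prop.~3.17). Let a function $f$ on a smooth variety have a simple
normal crossing divisor $\sum a_iE_i$. For $J\neq\emptyset$, let $E_J^\circ$
be the set of points lying on exactly the $E_i$ with $i\in J$. Write locally
$f=f'\prod_{i\in J}y_i^{a_i}$ with $f'$ a unit, and let $\tilde E_J^\circ$ be
the cover $\{y^kf'=1\}$ of $E_J^\circ$, where $k=\gcd(a_i\mid i\in J)$. Then
\begin{equation}\label{DL}
[\psi_f\QQ]=\sum_J(1-\LL)^{\#J-1}[\tilde E_J^\circ]
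\end{equation}
in the Grothendieck group of mixed Hodge modules with a finite order
automorphism on $f^{-1}(0)$. Here $[\tilde E_J^\circ]$ is the direct image of
$\QQ$ with proper supports, and $\mu$ is induced by $y\mapsto e^{2\pi i/k}y$.

Choose a smooth subdivision of the dual cone $C^\vee$ which refines the normal
fan of $\Gamma$. Let $V'\to V_C$ be the resulting proper map and $j':T\to V'$
the inclusion. The fibre over $o$ is the union of the orbits $O(\kappa)$ of
the cones $\kappa$ with $\kappa^\circ\subset(C^\vee)^\circ$. By proper base
change, we have to add up the spectra of
$H_c^\bullet(O(\kappa),\psi_fRj'_*\QQ)$.

Fix such a $\kappa$ and set $r=|\kappa|$. The vectors in $\kappa^\circ$ attain
their minimum on $\Gamma$ along a compact face $\gamma$, and this minimum is
positive. On the chart $\CC^r\times O(\kappa)$ we have
\[
f=y_1^{a_1}\cdots y_r^{a_r}f',\qquad
f_\gamma=y_1^{a_1}\cdots y_r^{a_r}\cdot f'|_{O(\kappa)},
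\]
with $a_i\ge0$ not all zero. By non-degeneracy, $Z=\{f'=0\}$ is reduced and
transverse to $O(\kappa)$ near this orbit. Let $k=\gcd(a_1,\dots,a_r)$, and
let $\tilde O$ be the cover $\{y^kf'=1\}$ of $O(\kappa)\setminus Z$.

On the chart, $[Rj'_*\QQ]=\sum_J(-\LL)^{\#J}[\QQ_{D_J}]$, where
$D_J=\{y_i=0\text{ for }i\in J\}$. The functor $\psi_f$ kills the term of $J$
unless $a_i=0$ for all $i\in J$. Let $r'$ be the number of non-zero $a_i$. By
(\ref{DL}) on $D_J$, each remaining $\QQ_{D_J}$ contributes
\[
(1-x)^{r'-1}\Sp H_c^\bullet(\tilde O)+(1-x)^{r'}\Sp H_c^\bullet(O(\kappa)\cap Z).
\]
The sum over $J$ multiplies this by $(1-x)^{r-r'}$. On the other hand, using
$y=\prod_i y_i^{a_i/k}$ as a coordinate, we have inside $T$
\[
\{f_\gamma=1\}\cong\tilde O\times(\CC^*)^{r-1},\qquad
\{f_\gamma=0\}\cong(O(\kappa)\cap Z)\times(\CC^*)^r .
\]
These isomorphisms respect $\mu$ on cohomology, as one sees by choosing $\xi$
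in the span of $\kappa$. By Prop.~\ref{koszul}, the contribution of $\kappa$
is
\[
(-1)^{r-1}\big(\Sp H_c^\bullet(\{f_\gamma=1\})-\Sp H_c^\bullet(\{f_\gamma=0\})\big)
=(-1)^{e-r}(1-x)^eP_\gamma .
\]
For fixed $\gamma$, the sets $\kappa^\circ$ decompose the relative interior of
the normal cone of $\gamma$, which has dimension $e-\dim\gamma$. Taking Euler
characteristics with compact support gives
$\sum_\kappa(-1)^{e-|\kappa|}=(-1)^{\dim\gamma}$.
\end{proof}

We return to the notation of Section~1.

\begin{proposition}\label{concave}
Let $C$ be a face of $\check\sigma$ or a cone of $\check\Sigma$, and assume
that $\nu$ is concave on $C$. Let $f=\sum_{\rho\subset C}c_\rho z^{m_\rho}$ on
$V_C$.
\begin{enumerate}
\item[a)] $\Sp(\Phi_fj_{C!}\QQ)_o=(-1)^{|C|}h_C$.
\item[b)] $H^\bullet(\Phi_fI_C)$ is concentrated in degree $|C|$ and has
spectrum $(-1)^{|C|}\ell_C$.
\end{enumerate}
\end{proposition}

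\begin{proof}
Set $s(K)=\Sp(\Phi_fK)_o$. We check the hypothesis of Lemma~\ref{transfer}.
The faces of $C$ satisfy the same assumptions as $C$, so it suffices to treat
$F=C$. For $C=0$ we have $\psi_f=0$ and $s(\QQ)=1$. Let $e=|C|>0$.

The function $\nu$ is concave, homogeneous and positive on $C\setminus\{0\}$.
Hence $\{\nu\ge1\}$ is convex and stable under adding $C$. Each of its points
is a multiple, by a factor at least one, of a convex combination of the
$m_\rho$. It is therefore the Newton polyhedron $\Gamma$ of $f$. Each linear
piece of $\nu$ is at least $\nu$ on $C$, so it cuts out a compact face of
$\Gamma$. A point with $\nu>1$ can be scaled down within $\Gamma$, so it lies
on no compact face. Thus the union of the compact faces is $\{\nu=1\}$. The
cones over these faces, together with $0$, subdivide $C$, and $P_\gamma$ is
the sum of $x^{\nu(m)}$ over the cone over $\gamma$.

By (G1), $f$ is non-degenerate. Prop.~\ref{faces} and (\ref{ie_all}) give
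\[
\Sp(\psi_fRj_{C*}\QQ)_o=(1-x)^e-(-1)^eh_C^\circ .
\]
The stalk of $Rj_{C*}\QQ$ at $o$ has spectrum $(1-x)^e$. So
$s(Rj_{C*}\QQ)=(-1)^eh^\circ_C$, and Lemma~\ref{transfer} yields a) and
$s(I_C)=(-1)^e\ell_C$.

Again by (G1), $o$ is the only stratified critical point on $f^{-1}(0)$. The
perverse sheaf $\Phi_fI_C[e]$ is thus supported at $o$, which gives b).
\end{proof}

\section{The degeneration of the potential}

In this section $\check\Sigma$ is projective, $C$ is a face of $\check\sigma$,
and we use the notation of Section~\ref{sec_limdef}. The fixed point of $Y$ is
denoted by $o$. The torus of $V_{\check\sigma}$ acts on $Y$ preserving $t$.
Its orbits in $Y^0$ are the open tori $O_\kappa\subset V_\kappa$ for
$\kappa\in\check\Sigma$. By equivariance, $I_C^\li$ is constructible for these
orbits. For $\kappa\neq0$, the exponents of $W|_{O_\kappa}$ are linearly
independent, so this function has no critical point. Hence $o$ is the only
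stratified critical point of $W$ on $Y^0$.

\subsection{The spectrum of the limit}

\begin{proposition}\label{limspec}
$H^\bullet(\Phi_WI_C^\li)$ is concentrated in degree $|C|$ and has spectrum
$(-1)^{|C|}\ell_C$.
\end{proposition}

\begin{proof}
The complex $\Phi_WI_C^\li[|C|]$ is perverse and supported at $o$, which gives
the first assertion. For the second, we apply Lemma~\ref{transfer} to
$s(K)=\Sp(\Phi_WK^\li)_o$.

Let $F\le C$. The complex $(Rj_{F*}\QQ)^\li$ is obtained by applying $\psi_t$
to the direct image of $\QQ$ from the open torus of $Y_F$. Let
$\kappa\in\check\Sigma$ be contained in $F$. Choose a complement $N'$ of
$N\cap\RR\kappa$ in $N\cap\RR F$. Since $\eta$ is integral, $N'\oplus\ZZ$ is a
complement of the lattice spanned by the graph of $\eta$ over $\kappa$. So
$O_\kappa$ has a neighbourhood $O_\kappa\times Y'$ in $Y_F$, where $Y'$ is an
affine toric variety of dimension $|F|-|\kappa|+1$ with a fixed point and $t$
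is a primitive monomial on $Y'$. It follows that $(Rj_{F*}\QQ)^\li$ is
constant on $O_\kappa$.

The Newton polyhedron of $t$ has a single compact face $\gamma$, a point, and
$P_\gamma=(1-x)^{-1}$. By Prop.~\ref{faces}, the stalk along $O_\kappa$ has
spectrum $(1-x)^{|F|-|\kappa|}$. As the exponents are integers, this does not
change when we forget the monodromy of $t$.

We now decompose $Y^0$ into orbits. The function $\nu$ is linear on $\kappa$,
so Prop.~\ref{concave}, a) applies to $W|_{V_\kappa}$. Together with
(\ref{ie_all}) we obtain
\[
s(Rj_{F*}\QQ)=\sum_{\kappa\subset F}(1-x)^{|F|-|\kappa|}(-1)^{|\kappa|}h_\kappa
=(-1)^{|F|}h_F^\circ .\qedhere
\]
\end{proof}

\subsection{The critical values in the unit disc}
Sorting critical points by their behaviour for $t\to0$ is familiar from the
mirrors of non-Fano toric varieties, see for instance \cite{Ir}. In our
situation, the critical values suffice to do so.

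\begin{lemma}\label{branches}
For $0<|t|\ll1$, the stratified critical points of $w_t$ on
$V_{\check\sigma}$ are given by finitely many convergent Puiseux series
$z(t)$. As $t\to0$, for each of them either $(z(t),t)\to o$ in $Y$ and
$w_t(z(t))\to0$, or $|w_t(z(t))|\to\infty$.
\end{lemma}

\begin{proof}
The coefficients of $w_t$ lie in the open set of Section~\ref{sec_models} for
$t=1$, hence for all but finitely many $t$. The first assertion follows from
(G2).

The fixed point of $V_{\check\sigma}$ satisfies the first alternative. Let
$z(t)$ lie in $O_F$ with $F\neq0$. There are a linear form $\zeta$ on $\RR F$
and a point $z_0\in O_F$ such that the leading term of $z(t)^m$ is
$z_0^mt^{\zeta(m)}$. Let $\delta$ be the minimum of $(\eta+\zeta)(m_\rho)$
over the rays $\rho\subset F$, and let $I$ be the set of rays attaining it.
The coefficient of $t^\delta$ in the equation for a critical point reads
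\begin{equation}\label{leading}
\sum_{\rho\in I}c_\rho z_0^{m_\rho}\,m_\rho=0 .
\end{equation}
So $z_0$ is a critical point of $w_I$, and $w_I(z_0)\neq0$ by (G1). The
critical value $w_t(z(t))$ therefore has order exactly $\delta$ in $t$.

If $\delta<0$, it tends to infinity. If $\delta>0$, then $\eta+\zeta$ is
positive on $F\setminus\{0\}$. All non-constant monomials on $Y$ then tend to
zero along the branch, so it converges to $o$. If $\delta=0$, the linear form
$(\zeta,1)$ is non-negative on $\hat F$ and cuts out a face not containing
$(0,1)$. This face is the graph of $\eta$ over a cone of $\check\Sigma$ with
rays $I$. That cone is simplicial, which contradicts (\ref{leading}).
\end{proof}

\begin{proposition}\label{conserve}
For $0<|t|\ll1$ and each $i$,
\[
\dim H^i(\Phi_WI_C^\li)=\sum_{|\lambda|<1}\dim H^i(\Phi_{w_t-\lambda}I_C).
\]
\end{proposition}

\begin{proof}
All these complexes have finite support and are perverse after a shift by
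$|C|$. So only $i=|C|$ matters. Embed $Y$ in $\CC^r\times\CC$ by monomials,
with $t$ as the last coordinate and the monomials of $W$ among the first $r$.
Then $W$ is the restriction of a linear function on $\CC^r$, which we also
call $W$. We get perverse sheaves $\mathcal P_t$ on $\CC^r$, namely
$I_C[|C|]$ on the fibre over $t\neq0$ and $\mathcal P_0=I_C^\li[|C|]$.

We use two facts about characteristic cycles, see \cite{Sab}, \cite{Gi}.
\begin{enumerate}
\item Nearby cycles correspond to specialization, i.e., the cycle
$\Ch(\mathcal P_0)$ in $T^*\CC^r$ is the limit of the cycles
$\Ch(\mathcal P_t)$ for $t\to0$.
\item Let $\mathcal P$ be perverse, and assume that over a punctured
neighbourhood of $z$ the graph of $dW$ misses $\Ch(\mathcal P)$. Then
$\dim(\Phi_{W-W(z)}\mathcal P)_z$ is the intersection multiplicity of the
graph with $\Ch(\mathcal P)$ over $z$.
\end{enumerate}
By Section~\ref{sec_orbits}, the graph meets $\Ch(\mathcal P_t)$ only over
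stratified critical points. For $t=0$, it thus does so only over $o$. Fix a
small ball $B$ around $o$. By (1) and conservation of intersection numbers,
the total multiplicity over $B$ is constant for small $t$. By (2),
\[
\dim(\Phi_W\mathcal P_0)_o=\sum_{z\in B}\dim(\Phi_{W-W(z)}\mathcal P_t)_z .
\]
By Lemma~\ref{branches}, for small $t$ the stratified critical points in $B$
are exactly those whose value lies in the unit disc.
\end{proof}

\section{Mirror symmetry of orbifold Hodge numbers}

\subsection{Twisted sectors and the decomposition theorem}
We need two results of de~Cataldo, Migliorini and Musta\c{t}\u{a} on a proper
toric map with simplicial source and surjective map of lattices (\cite{dCMM},
Thm.~B and Thm.~D). First, $H^i$ of each fibre is pure of weight $i$ and of
Hodge-Tate type, hence zero for odd $i$. Second, the direct image of $\QQ$ is
a sum of shifted intersection complexes of orbit closures with constant
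coefficients. For the untwisted sector, the relation of the multiplicities
below to local $h$-polynomials is found in \cite{dCMM} and \cite{KaSt}.

\begin{proposition}\label{decomp}
There are integers $a_{\tau,\theta,l}\ge0$ such that
\[
K_\tau\cong\bigoplus_{\theta\le\sigma}\bigoplus_{l}
I_{\theta^*}(-l)[-2l]^{\oplus a_{\tau,\theta,l}}
\]
for each $\tau\in\Sigma$. For each $\theta\le\sigma$ they satisfy
\[
\sum_{\tau\in\Sigma}\ \sum_{b\in\Bx(\tau)}\ \sum_l
a_{\tau,\theta,l}\,x^{l+\nu(b)}=\ell_\theta(x).
\]
\end{proposition}

\begin{proof}
The variety $X(\tau)$ is simplicial, so $\QQ_{X(\tau)}$ is pure. By the
decomposition theorem \cite{Sa}, $K_\tau$ is a sum of shifted intersection
complexes of polarizable variations of Hodge structure. The map of lattices
for $X(\tau)\to\pi(X(\tau))$ is a map between quotients of $M$ and thus
surjective. So the variations live on the orbits $O_{\theta^*}$ and have
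trivial monodromy. They are constant by the theorem of the fixed part. Each is
a direct summand of some cohomology group of a fibre, hence a sum of copies of
$\QQ(-l)$ in degree $2l$. This proves the first assertion.

Call the left hand side of the second assertion $\ell'_\theta$, and let
$z\in O_{\theta^*}$. We compute
\[
\sum_\tau\sum_{b\in\Bx(\tau)}x^{\nu(b)}\,\Sp(K_\tau)_z
\]
in two ways, with $\mu$ trivial. The point $z$ lies in $V_{\vartheta^*}$ if
and only if $\vartheta\le\theta$, and then
$[\theta^*,\vartheta^*]^*\cong[\vartheta,\theta]$. By Lemma~\ref{classes}, the
sum equals $\sum_{\vartheta\le\theta}\ell'_\vartheta\,g([\vartheta,\theta];x)$.

On the other hand, the fibre of $X(\tau)$ over $z$ is compact. It is a
disjoint union of tori of dimension $|\theta|-|\kappa|$, one for each
$\kappa\in\Sigma$ with $\tau\le\kappa$ and $\kappa^\circ\subset\theta^\circ$.
By (\ref{hbox}) and (\ref{hsub}), the sum equals
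\[
\sum_{\kappa^\circ\subset\theta^\circ}(x-1)^{|\theta|-|\kappa|}
\sum_{\tau\le\kappa}\sum_{b\in\Bx(\tau)}x^{\nu(b)}
=\sum_{\kappa^\circ\subset\theta^\circ}(x-1)^{|\theta|-|\kappa|}h_\kappa
=h_\theta .
\]
By (\ref{invert}), the $\ell_\theta$ satisfy the same triangular system of
equations as the $\ell'_\theta$. Hence they agree.
\end{proof}

\subsection{Proofs of the main results}\label{sec_proofs}

\begin{lemma}\label{symmetry}
$E(\check\Sigma,\Sigma;u,v)=u^nE(\Sigma,\check\Sigma;u^{-1},v)$.
\end{lemma}

\begin{proof}
We have $|\theta|+|\theta^*|=n$. By Lemma~\ref{palin}, the term of $\theta$ on
the right is
\[
u^n\ell_\theta(v/u)\,v^{|\theta^*|}\ell_{\theta^*}(1/uv)
=u^n(v/u)^{|\theta|}\ell_\theta(u/v)\,v^{|\theta^*|}(uv)^{-|\theta^*|}
\ell_{\theta^*}(uv).
\]
This is $\ell_{\theta^*}(uv)\,v^{|\theta|}\ell_\theta(u/v)$, the term of
$\theta^*$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_zero}]
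By Prop.~\ref{decomp},
\[
H^i(\tau)\cong\bigoplus_{\theta,l}
H^{i-2l}(\Phi_wI_{\theta^*})(-l)^{\oplus a_{\tau,\theta,l}},
\]
compatibly with $\mu$. Since $\check\Sigma$ is nef, Prop.~\ref{concave}, b)
applies to each $\theta^*$. It shows that only $i=2l+|\theta^*|$ contributes,
and that $\dim\Gr_F^rH^{|\theta^*|}(\Phi_wI_{\theta^*})_\alpha$ is the
coefficient of $x^\beta$ in $\ell_{\theta^*}$, where $\beta=r+\alpha$. In the
sector $(\tau,b)$, such a class has
\[
p=l+\nu(b)+\beta,\qquad q=l+\nu(b)+|\theta^*|-\beta .
\]
It thus contributes $(uv)^{l+\nu(b)}v^{|\theta^*|}(u/v)^\beta$. Summing over
$\beta$, and then over $\tau,b,l$ with the second formula of
Prop.~\ref{decomp}, gives a). Part b) follows from a) for both models and
Lemma~\ref{symmetry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lim}]
Vanishing cycles commute with $R\pi_*$. So a) follows by applying
Prop.~\ref{conserve} to each summand of $K_\tau$ in Prop.~\ref{decomp}. Part
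b) is the computation in the previous proof, with Prop.~\ref{limspec} in place
of Prop.~\ref{concave}, b). Part c) follows from b) and Lemma~\ref{symmetry}.
\end{proof}

Theorem~\ref{intro} is the combination of Theorem~\ref{thm_zero},
Example~\ref{counter} and Theorem~\ref{thm_lim}.

\begin{proof}[Proof of Corollary~\ref{cor_ci}]
The rays of $\Sigma$ correspond to the lattice points of the $\Delta_i$. Hence
$\check w=\sum_iy_if_i$, where the $f_i$ are general sections of $\shO_P(L_i)$
and the $y_i$ are the fibre coordinates. The critical locus is $S$, lying in
the zero section, and the $f_i,y_i$ are normal coordinates along it. So
$\Phi_{\check w}\QQ$ is a rank one local system on $S$ of type $(k,k)$, placed
in degree $2k$. It is trivial because the normal Hessian is the hyperbolic
form on the sum of a bundle and its dual. We get
\[
h^{p,q}(S)=h^{p+k,q+k}_\orb(\check X,\check w).
\]
As $\Sigma$ is nef, Theorem~\ref{thm_zero}, a) identifies this number with a
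coefficient of $E(\check\Sigma,\Sigma)$. By Lemma~\ref{symmetry}, it is the
coefficient of $u^{d-p+k}v^{q+k}$ in $E(\Sigma,\check\Sigma)$. The fan
$\check\Sigma$ is projective, and it is nef if $K_P+\sum_iL_i$ is, because
$K_{\check X}$ is the pullback of this divisor. We conclude by
Theorem~\ref{thm_lim}, b) and Theorem~\ref{thm_zero}, a).
\end{proof}

\section{Appendix}

\subsection{Weighted local $h^*$-polynomials}
Let a fan subdivide a cone $C$. Summing over its cones $\kappa$, we have the
identities of characteristic functions
\begin{align}
\sum_{\kappa}(-1)^{|\kappa|}\,\mathbf 1_\kappa
&=(-1)^{|C|}\,\mathbf 1_{C^\circ},\label{ie_all}\\
\sum_{\kappa^\circ\subset C^\circ}(-1)^{|\kappa|}\,\mathbf 1_\kappa
&=(-1)^{|C|}\,\mathbf 1_{C}.\label{ie_int}
\end{align}
Indeed, at a point of $C$ the two sums are the Euler characteristics with
compact support of the tangent cone of $C$ and of its interior.

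Now let $C$ be as in (\ref{def_ell}), with the subdivision induced by $\Sigma$
or $\check\Sigma$. Each lattice point of a simplicial cone $\kappa$ is
uniquely the sum of a point of some $\Bx(\tau)$, $\tau\le\kappa$, and a
non-negative integral combination of the generators. So
\begin{equation}\label{hbox}
h_\kappa=\sum_{\tau\le\kappa}\sum_{b\in\Bx(\tau)}x^{\nu(b)} .
\end{equation}
From (\ref{ie_int}), and since $C^\circ$ is a disjoint union of sets
$\kappa^\circ$, we get
\begin{equation}\label{hsub}
h_C=\sum_{\kappa^\circ\subset C^\circ}(x-1)^{|C|-|\kappa|}h_\kappa,\qquad
h^\circ_C=\sum_{\kappa^\circ\subset C^\circ}(1-x)^{|C|-|\kappa|}h^\circ_\kappa .
\end{equation}

Let $Q$ be an Eulerian poset of rank $r$ with least element $\hat0$. One sets
$g(Q;x)=1$ if $r=0$. For $r>0$, $g(Q;x)$ is the unique polynomial of degree
less than $r/2$ with
\begin{equation}\label{gdef}
x^rg(Q;x^{-1})=\sum_{y\in Q}g([\hat0,y];x)\,(x-1)^{r-\operatorname{rk}y}.
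\end{equation}
By (\cite{Stan}, Cor.~8.3), the triangular matrices $g([F,G];x)$ and
$(-1)^{|G|-|F|}g([F,G]^*;x)$, indexed by faces $F\le G$ of $C$, are inverse to
each other. Hence (\ref{def_ell}) is equivalent to
\begin{equation}\label{invert}
h_C=\sum_{F\le C}\ell_F\,g([F,C];x).
\end{equation}
The following symmetry is known in the settings of \cite{BM} and \cite{Stap}.
We include the proof for our weights.

\begin{lemma}\label{palin}
$x^{|C|}\ell_C(x^{-1})=\ell_C(x)$.
\end{lemma}

\begin{proof}
For a simplicial cone $\kappa$, the polynomials $h_\kappa$ and
$h^\circ_\kappa$ count the lattice points $\sum a_\rho m_\rho$ with
$0\le a_\rho<1$ and $0<a_\rho\le1$, respectively. The substitution
$a_\rho\mapsto1-a_\rho$ gives $x^{|\kappa|}h_\kappa(x^{-1})=h^\circ_\kappa(x)$.
By (\ref{hsub}), $x^{|F|}h_F(x^{-1})=h_F^\circ(x)$ for each $F\le C$. Using
(\ref{gdef}) for $Q=[F,C]^*$, we obtain
\begin{align*}
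x^{|C|}\ell_C(x^{-1})
&=\sum_{F\le G\le C}(-1)^{|C|-|F|}\,h_F^\circ\;g([G,C]^*;x)\,(x-1)^{|G|-|F|}\\
&=\sum_{G\le C}(-1)^{|C|-|G|}\,g([G,C]^*;x)
\sum_{F\le G}(1-x)^{|G|-|F|}h_F^\circ .
\end{align*}
The inner sum is $h_G$ because $G$ is the disjoint union of the $F^\circ$.
\end{proof}

\end{document}
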